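\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Solving Schubert problems]{Solving Schubert Problems in Time Polynomial in the Number of Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a homotopy algorithm that solves a general instance of any Schubert problem on a Grassmannian with a number of arithmetic operations polynomial in the size of the problem and its number of solutions. The algorithm factors the problem into primitive ones. Its analysis rests on an inequality, proved with honeycombs, which bounds the Littlewood-Richardson coefficients adjacent to a primitive problem.
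\end{abstract}

\maketitle

A Schubert problem asks for the $k$-planes in $\C^n$ that meet $s$ given flags in prescribed dimensions. Huber, Sottile, and Sturmfels~\cite{HSS} gave a homotopy that computes these planes when the conditions are special. Leykin, Mart\'in del Campo, Sottile, Vakil, and Verschelde~\cite{LMSVV} used Vakil's degenerations~\cite{Va} to treat arbitrary conditions. Their main theorem says that the Littlewood-Richardson homotopy finds all $d$ solutions when the flags are general. That homotopy follows no superfluous paths, but the theorem does not bound its cost. Counting paths is not enough for such a bound, as the solutions may move along curves of exponential degree even when $d=1$ (Example~\ref{Ex:exp}).

We show that all solutions can be computed with a number of arithmetic operations polynomial in $n$, $s$, and $d$. Up to the exponent this is best possible, given the sizes of the input and output. Ikenmeyer~\cite{Ik} proved such a bound for computing the \emph{number} $d$, and we know of none for computing the solutions. When $d=1$, Bercovici, Collins, Dykema, Li, and Timotin~\cite{BCDLT} expressed the solution as a lattice polynomial in the flags. The recent rule of Hodges and Yin~\cite{HY} for flag manifolds counts solutions by their valuations, without computing them.

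We build on several earlier ideas. The factorization of Schubert problems on the boundary of the Horn cone is studied in~\cite{BLT,DW,KTT}, and we solve each factor by the symbolic homotopy method of~\cite{HKPSW,Sch}. The walks that we use to modify honeycombs are a form of the gentle paths of Knutson, Tao, and Woodward~\cite{KTW}, the evil loops of~\cite{BCDLT}, and the turnpaths of B\"urgisser and Ikenmeyer~\cite{BI}. The link between one-sided overlays of honeycombs and Horn inequalities is also from~\cite{KTW}. The new ingredient is a count of these walks. It shows that the homotopy curves have polynomial degree once no further factorization is possible.

Section~\ref{S:one} states the main theorem and reduces Schubert problems to primitive ones. Section~\ref{S:two} counts closed walks in a honeycomb. Section~\ref{S:three} deduces the inequality for primitive problems, and Section~\ref{S:four} presents the algorithm.

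\section{Schubert Problems and Their Factorization}\label{S:one}

Let $0<k<n$ and put $r:=n-k$.

\subsection{Schubert problems}
A partition $\lambda\colon r\geq\lambda_1\geq\dotsb\geq\lambda_k\geq0$ and a complete flag $F$ in $\C^n$ define the Schubert variety
\[
 X_\lambda F\ :=\ \{H\in\Gr(k,n)\mid \dim H\cap F_{r+j-\lambda_j}\geq j\text{ for }j=1,\dotsc,k\}
\]
of codimension $|\lambda|$. The numbers $r+j-\lambda_j$ form its \emph{bracket}. A \emph{Schubert problem} is a list $(\lambda^1,\dotsc,\lambda^s)$ with $\sum|\lambda^i|=kr$. For general flags, the varieties $X_{\lambda^i}F^i$ meet transversally in $d$ points, its \emph{solutions}, and these lie in the open Schubert cells~\cite{Kl}.

Flags are given by invertible matrices. A \emph{resolution} of the solutions is a squarefree polynomial $q(U)$ of degree $d$ and an $n\times k$ matrix $H(U)$ of polynomials of degree less than $d$, such that the solutions are the column spans of $H(\zeta)$ at the roots $\zeta$ of $q$. A \emph{step} is a bit operation, an arithmetic operation or zero test in $\C$, or the drawing of a Gaussian random complex number.

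\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. Given any Schubert problem $(\lambda^1,\dotsc,\lambda^s)$ on $\Gr(k,n)$ and general flags, Algorithm~\ref{A:all} computes with probability one a resolution of all $d$ solutions, in at most $(ns(d+1))^C$ steps.
\end{theorem}

We prove this together with the correctness of Algorithm~\ref{A:all}.

\subsection{Reduction to three flags}\label{SS:three}
Adding empty partitions, assume that $s\geq3$. Let $W=V_1\oplus\dotsb\oplus V_{s-1}$ be a sum of copies of $\C^n$. We impose three conditions on an $(s{-}1)k$-plane $\widehat H\subset W$.
\begin{enumerate}
\item The first flag runs through $F^1$ in $V_1$, then through $V_1\oplus F^2$, and so on. Its bracket is the concatenation of those of $\lambda^1,\dotsc,\lambda^{s-1}$, the $j$th shifted by $(j{-}1)n$.
\item The second flag refines $V_{s-1}\subset V_{s-2}\oplus V_{s-1}\subset\dotsb$. The plane $\widehat H$ must meet the $j$th of these spaces in dimension at least $jk$.
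\item The third flag begins with the diagonal copy of $F^s$. The plane $\widehat H$ must contain the diagonal copy of a member of $X_{\lambda^s}F^s$.
\end{enumerate}
The codimensions sum to $(s{-}1)^2kr$, so this is a Schubert problem. The first two conditions say that $\widehat H=\bigoplus H_j$ with $H_j\in X_{\lambda^j}F^j$. The third then says that all $H_j$ are equal and lie in $X_{\lambda^s}F^s$. Thus the two problems have the same solutions.

A general triple of flags in $W$ has this form in a suitable basis. Indeed, the first two flags determine the summands $V_j$, and the $n$-plane of the third identifies them with each other. Hence general $F^i$, random refinements, and a random change of basis give a general instance of the new problem.

\subsection{Primitive problems}
Let $\lambda=(\lambda^1,\lambda^2,\lambda^3)$ be a Schubert problem with $d>0$. Consider the quiver with three arms $(i,r)\to\dotsb\to(i,1)\to(i,0)=0$ and central vertex $0$. Define dimension vectors
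\[
 \alpha_{i,t}:=\#\{j\mid\lambda^i_j\geq t\}\qquad\text{and}\qquad\beta_{i,t}:=r-t .
\]
A general representation $V$ of dimension $\alpha+\beta$ is a general triple of partial flags in $\C^n$. Its subrepresentations of dimension $\alpha$ are the solutions. The Euler form is
\[
 \eu{\alpha}{\xi}\ =\ \alpha_0\xi_0-\sum_{i}\sum_{t\geq1}\alpha_{i,t}(\xi_{i,t-1}-\xi_{i,t})\ =\ \hom(\alpha,\xi)-\ext(\alpha,\xi).
\]
Here $\hom$ and $\ext$ are the dimensions of Hom and Ext for a general pair of representations. They are computed from the rank of one matrix built from two random representations.

The pairs consisting of a representation of dimension $\alpha'+\alpha''$ and a subrepresentation of dimension $\alpha'$ form an irreducible variety. Its dimension exceeds that of the space of representations by $\eu{\alpha'}{\alpha''}$, and for a general pair the subrepresentation and the quotient are general. We also use three theorems of Schofield~\cite[Theorems~3.3, 5.4, and 5.2]{Sc}, valid for all dimension vectors.
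\begin{enumerate}
\item[(S1)] A general representation of dimension $\alpha'+\alpha''$ has a subrepresentation of dimension $\alpha'$ if and only if $\ext(\alpha',\alpha'')=0$.
\item[(S2)] $\ext(\alpha,\xi)$ is the maximum of $-\eu{\alpha'}{\xi}$ over the dimension vectors $\alpha'$ of subrepresentations of a general representation of dimension $\alpha$.
\item[(S3)] $\ext(\alpha,\xi)=-\eu{\alpha-\gamma}{\xi-\gamma}$, where $\gamma$ is the dimension vector of the image of a general homomorphism between general representations.
\end{enumerate}

The \emph{degree} of $\alpha'$ is $-\eu{\alpha'}{\beta}=\sum_{i,\,t\geq1}\alpha'_{i,t}-r\alpha'_0$, so $\alpha$ has degree zero. Let $H$ be a general representation of dimension $\alpha$, that is, $\C^k$ with three general filtrations. As $d>0$, (S1) and (S2) show that $H$ is \emph{semistable}: no subrepresentation has positive degree. Consequently, the subrepresentations of degree zero are subspaces with their induced filtrations, and they are closed under sum and intersection.

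\begin{definition}
The problem $\lambda$ is \emph{primitive} if every subrepresentation of $H$ of degree zero has dimension vector proportional to $\alpha$.
\end{definition}

\begin{lemma}\label{L:factor}
In $n^{O(1)}$ steps we can, with probability one, either determine that $\lambda$ is primitive or find $0<k'<k$ and Schubert problems $\lambda'$ on $\Gr(k',n)$ and $\lambda''$ on $\Gr(k-k',n-k')$ with the following property. For general flags, the solutions $H$ of $\lambda$ correspond bijectively to the pairs $(H',H/H')$, where $H'$ solves $\lambda'$ and $H/H'$ solves $\lambda''$ for the induced flags in $\C^n/H'$. These induced flags are general, so $d(\lambda)=d(\lambda')d(\lambda'')$.
\end{lemma}

\begin{proof}
Suppose that a general $H$ has exactly one subrepresentation of some dimension $\alpha'\neq0,\alpha$ of degree zero, and put $\alpha'':=\alpha-\alpha'$. Counting dimensions gives $\eu{\alpha'}{\alpha''}=0$. Hence $\eu{\alpha'}{\alpha''+\beta}=\eu{\alpha''}{\beta}=0$. All these vectors decrease weakly along the arms, away from the center. So finding $H'\subset V$ of dimension $\alpha'$, and finding a subrepresentation of $V/H'$ of dimension $\alpha''$, are Schubert problems. The varieties of pairs $(V,H)$ and $(V,H')$ are irreducible and generically finite over the space of $V$. Thus for general $V$, every $H$ and every $V/H'$ is general. This gives the bijection.

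It remains to find $\alpha'$. If $\alpha_{i,r}>0$, then the subspace $H_{i,r}$ has degree at least zero, hence zero. If it is proper, its dimension vector serves as $\alpha'$. If it is all of $H$, then the other two partitions are empty and $\lambda$ is primitive. We may therefore delete the vertices $(i,r)$ and assume that $\beta$ is positive.

Let $\eta$ run over a set of integer vectors of polynomial size that spans the hyperplane $\eu{\alpha}{\eta}=0$ and is closed under negation. Then $\lambda$ fails to be primitive exactly when some $-\eu{\cdot}{\eta}$ has a positive maximum on the subrepresentations of degree zero. The maximizers are closed under intersection. The smallest one is thus the only subrepresentation with its dimension vector $\alpha'$. Let $\mathbf 1$ be the vector of ones, so that $\eu{\alpha'}{\mathbf 1}=\alpha'_0$. For $M$ of sufficiently large polynomial size and $\epsilon$ zero or a unit vector, (S2) gives
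\[
 \ext(\alpha,\xi)=-\eu{\alpha'}{\xi}\qquad\text{for }\xi=M^3\beta+M^2\eta+M\mathbf 1+\epsilon .
\]
These numbers determine $\alpha'$, as the Euler form is nondegenerate.
\end{proof}

A \emph{neighbor} of $\lambda$ is a Schubert problem on $\Gr(k,n)$ obtained by removing a box from one of the three partitions and adding a box to another. The next two sections prove the following bound.

\begin{theorem}\label{T:neighbor}
If $\lambda$ is primitive with $d$ solutions, then every neighbor of $\lambda$ has at most $(nd)^{O(1)}$ solutions. The implied constant is absolute.
\end{theorem}

\section{Walks in Honeycombs}\label{S:two}

\subsection{Honeycombs and walks}
At each point of the triangular lattice, number the six edges counterclockwise by $\mathbb Z/6$, with edge $0$ pointing east. A \emph{honeycomb} $m$ assigns nonnegative integers to the edges so that
\[
 m_3-m_0\ =\ m_5-m_2\ =\ m_1-m_4
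\]
at every point, and so that outside a bounded set its support consists of finitely many rays in the directions $0,2,4$. The \emph{position} of a ray is its signed distance from the parallel line through the origin. It is measured to the right when facing outward, in units of the spacing of lattice lines.

By Knutson and Tao~\cite[Theorem~1 and the appendix]{KT}, $d(\lambda)$ is the number of honeycombs whose rays in the three directions have positions $\lambda^1_j$, $\lambda^2_j$, and $\lambda^3_j-r$, counted with multiplicity. Any multiset of such rays, with equally many in each direction, has a dimension vector, whose degree is the sum of the positions.

Orient the edges parallel to one ray direction against it, and those parallel to a second ray direction along it. The equations above make $m$ a flow on these edges. So they split into $k$ \emph{monotone paths}, running from the rays of the first direction to those of the second. It follows that $m\leq k$, and that all vertices lie within distance $O(n)$ of the origin.

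Fix a honeycomb $m$, and let $d$ be the number of honeycombs with the same rays. An edge is \emph{absent}, \emph{thin}, or \emph{thick} if its multiplicity is $0$, $1$, or larger. The closures of the components of the complement of the support are the \emph{faces}; they are convex. A point is \emph{full} if all six of its edges are present. At any other point we rotate the numbering so that edge $2$ is absent. Then $m$ is locally a sum of the \emph{parts}
\[
 A=\{0,3\},\qquad B=\{1,4\},\qquad Y=\{1,3,5\},
\]
with multiplicities $m_0,m_4,m_5$. Parts of multiplicity zero are ignored. A full point has a single part, consisting of all its edges.

A \emph{lane} is a present edge with an orientation. A \emph{pass} at a point $P$ is a pair of integers $(a,b)$ with $a-b\geq2$, up to shifting both by a multiple of $6$. It enters $P$ by edge $a$, \emph{sweeps} $a-b$ unit triangles clockwise around $P$, and exits by edge $b$. It \emph{crosses} the edges $a-1,\dotsc,b+1$ and \emph{eats} the edges $a-2,\dotsc,b+2$. We require its entrance, its exit, and the eaten edges to be present.

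At a point where edge $2$ is absent, the possible passes with $a-b\leq7$ are listed below, with the eaten edges in brackets.
\begin{equation}\label{Eq:list}
\begin{gathered}
 31,\quad 30,\quad 35\,[1],\quad 34\,[1,0],\quad 33\,[1,0,5],\qquad 53,\quad 51\,[3],\\
 15,\quad 14,\quad 13\,[5],\quad 11\,[5,4,3],\qquad 04,\quad 03,\quad 01\,[4,3],\qquad 41 .
\end{gathered}
\end{equation}
The only other one is the \emph{long pass} $(3,-5)$ from edge $3$ to edge $1$, which eats all five edges other than $2$. The definition of a pass is invariant under a reflection combined with interchanging entrance and exit; we refer to this as symmetry.

A \emph{walk} is a sequence of lanes joined by passes. At a full point we also allow a \emph{loop}, which has no lanes, sweeps the six triangles, and crosses and eats the six edges. A \emph{circulation} is a finite multiset of closed walks and loops. We record it by its \emph{configuration}, the multiset of passes and loops, at each point. Its \emph{load} on an edge is the number of times that the edge is traversed or eaten. Its \emph{local load} at an endpoint counts only the passes at that endpoint.

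The triangles swept by a walk form a curve running just to its left. The lanes are the left turns of this curve, and an edge is eaten when it is crossed between two right turns. Conversely, a curve through adjacent triangles that does not backtrack is described by lanes and passes in this way, provided the edges it loads are present.

Let $\varphi$ be the function on lattice points that increases by one across each curve, from right to left. Let $w$ be the function on faces that does so across each lane. For a circulation we take both to vanish at infinity. If $\sigma(P,\Delta)$ is the number of times that the triangle $\Delta$ is swept at its vertex $P$, then
\begin{equation}\label{Eq:phi}
 \varphi(P)\ =\ w(\Delta)-\sigma(P,\Delta).
\end{equation}
A walk or circulation is \emph{$K$-bounded} if $\sigma\leq K$.

For an edge $e=PP'$ lying in the triangles $PP'Q$ and $PP'Q'$, put
\[
 \nabla\varphi(e)\ :=\ \varphi(P)+\varphi(P')-\varphi(Q)-\varphi(Q').
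\]
Then $\nabla\varphi$ satisfies the linear equations of a honeycomb. A passage of a curve through the rhombus $PQP'Q'$ contributes $-1$ if it is a left turn around $Q$ or $Q'$, or two right turns around $P$ or $P'$. It contributes $1$ if it is the reverse of one of these, and $0$ otherwise. Therefore
\begin{equation}\label{Eq:load}
 \nabla\varphi\ =\ (\text{load of the reversed curves})-(\text{load}).
\end{equation}
A circulation with load at most $m$ thus gives a honeycomb $m+\nabla\varphi$ with the same rays, and this honeycomb determines $\varphi$. For instance, we may put loops at any pairwise nonadjacent full points. The lattice is 3-colorable, so there are at most $3\log_2d$ full points.

\subsection{Splitting a circulation}
An \emph{arc} is either a thin edge, with a reference orientation, or a lane on a thick edge. The \emph{profile} of a circulation or configuration records the net flow along each thin edge and the number of uses of each thick lane. It determines $w$ linearly, and it determines $\sigma(P,\cdot)$ up to an additive constant at each point. A configuration is \emph{reduced} if it traverses no thin edge in both directions and has the least $\sigma$ among all configurations with its profile.

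\begin{lemma}\label{L:reduce}
Every configuration has the same profile as a reduced one.
\end{lemma}

\begin{proof}
We show that opposite traversals of a thin edge $e$ can be removed without increasing $\sigma$. First shorten the passes by full turns until $a-b\leq7$. A pass that enters and exits by $e$ may be deleted. Two passes $(a,e)$ and $(e,b)$ may be replaced by $(a,b)$, unless this eats an absent edge $e\pm1$.

In that case we may assume by symmetry that $e=1$, that edge $2$ is absent, and that $a\geq4$. As $m_4+m_5=m_1=1$, the list~\eqref{Eq:list} leaves the pairs $(51,13)$, $(01,14)$, $(51,15)$, and $(41,14)$. Replace the first by $53$ and the second by $04$. The last two use only thin edges, once in each direction, and may be deleted.
\end{proof}

The lanes of a reduced configuration are determined by its profile. So a finitely supported vector $x$ that is the profile of a configuration at each point is the profile of a reduced circulation. Write $\sigma_x$ and $\varphi_x$ for the functions of that circulation.

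\begin{lemma}\label{L:split}
The function $\varphi$ of a reduced $K$-bounded circulation is a sum of the functions of $O_K(1)$ circulations, each $K$-bounded with load at most $m$. This remains true if
\begin{enumerate}
\item[(a)] at points with five present edges where all passes are $31$, some of these are replaced by long passes; or
\item[(b)] the circulation includes one infinite walk from a ray to another ray. One of the summands then includes a walk between the same rays.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we mark disjoint pairs of passes, and that in each pair the two entrances can be connected crosswise to the two exits without changing $\sigma$ or $w$. Cut the walks at the marked passes, regarding an infinite walk as closed through infinity. Match the two segments that enter a marked pair, and also the two that leave it. The union of two perfect matchings is bipartite, so we may 2-color the segments with matched segments colored differently. Reconnect each pair according to the colors, and give uncut walks either color. This \emph{halves} the circulation: it writes $\varphi$ as the sum of the functions of two circulations, each using one connection at each marked pair.

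\smallskip\noindent\textbf{Step 1: local loads.}
Two passes at a point are \emph{exchangeable} if they have representatives $(a,b)$ and $(a',b')$ for which $(a,b')$ and $(a',b)$ are passes. Mark one such pair wherever there is one, halve, and repeat on both halves. A subconfiguration of a reduced configuration is reduced, so reducedness is preserved. Each half has fewer passes at every marked point. After at most $3K$ rounds no exchangeable pair remains. We claim that all local loads are then at most $m$.

Passes with a common entrance or exit are trivially exchangeable, so each lane is used at most once. This settles the points in (a), where edges $1$ and $3$ are thick. It also settles the edges that are not eaten. Now let $(a,b)$ eat $e$, where $b+2\leq e\leq a-2$. As $a-b\leq7$, this pass loads $e$ only once. Another pass eating $e$ would be exchangeable with it. So would a pass $(a',e)$, unless edge $e+1$ is absent, $a=e+2$, and $a'\geq e+3$. Symmetrically, a pass entering by $e$ can be present only if edge $e-1$ is absent.

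If the local load on $e$ exceeds one, we may thus assume that $e=1$, that edge $2$ is absent, and that we have passes $(3,b)$ and $(a',1)$ with $-3\leq b\leq-1$ and $4\leq a'\leq7$. If $a'-b\geq8$, replacing them by $(3,1)$ and $(a',b+6)$ would lower $\sigma$. The remaining pairs are
\[
 (35,41),\quad(34,41),\quad(33,41),\quad(35,51),\quad(34,51),\quad(35,01).
\]
In each, either edges $4$ and $5$ are both present or one of them is traversed in both directions. Hence $m_1=m_4+m_5\geq2$.

The local load exceeds two only if a third pass enters by edge $1$. Then edge $0$ is absent and the local load is three. The passes are $35$, one of $41,51$, and one of $14,13$. Suppose that $m_1=2$. If $m_4=0$, replacing $35,51,13$ by $31,53,15$ would lower $\sigma$. Otherwise edges $3,4,5$ are thin and one of them is traversed in both directions. So $m_1\geq3$, which proves the claim.

\smallskip\noindent\textbf{Step 2: edges eaten from both ends.}
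Suppose that $e$ is eaten by $(a,b)$ at one endpoint and by $(a',b')$ at the other, where its number is $e'$. These passes can be connected crosswise along $e$, by $(a,e),(e',b')$ and by $(a',e'),(e,b)$. Partition the lattice edges into six matchings. For each matching in turn, mark these pairs on its edges and halve. No local load increases, and no edge is newly eaten. At the end no edge is eaten from both ends, so each load equals a local load.
\end{proof}

In particular, the reduced $K$-bounded circulations, together with those in (a), have only $d^{O_K(1)}$ different functions $\varphi$.

\subsection{Counting circulations}
We extend this count to circulations that are not reduced. Call a circulation \emph{visible} if every face contains a triangle with $\sigma=0$ at one of its vertices, and no thick edge is crossed at both of its endpoints. Reduction preserves visibility, since it fixes the thick lanes and does not increase $\sigma$.

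The profile of a visible circulation is determined by $\varphi$. Indeed, \eqref{Eq:phi} gives $w(F)=\max_F\varphi$ for each face $F$, which determines $\sigma$ and all net flows. A thick lane $PP'$ with the triangle $\Delta$ on its left is used $\min\{\sigma(P,\Delta),\sigma(P',\Delta)\}$ times.

\begin{lemma}\label{L:visible}
Every $K$-bounded circulation has the same function $\varphi$ as a visible $K$-bounded circulation.
\end{lemma}

\begin{proof}
Let $w$ belong to the given circulation. Put $w'(F):=\max_F\varphi\leq w(F)$ and $\sigma':=w'-\varphi$. Use the lane $PP'$ with $F$ on its left
\[
 w'(F)-\max\{\varphi(P),\varphi(P')\}
\]
times. A present edge $PP'$ must then be crossed $\max\{\varphi(P')-\varphi(P),0\}$ times at $P$, computed from either side. So these data are visible, and we need only realize them by passes and loops. There is nothing to do at a point off the support, where $\varphi=w=w'$.

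Let $P$ lie on the boundary of $F$, between $P'$ and $P''$. Let $i$ and $o$ be the numbers of lanes entering and leaving $P$ with $F$ on their left. Then $i,o\leq\sigma'$. We claim that
\[
 i=o=\sigma',\qquad i+o\geq\sigma',\qquad\text{or}\qquad i+o\leq\sigma',
\]
according as the angle of $F$ at $P$ is $180^\circ$, $120^\circ$, or $60^\circ$. This suffices. In the first case we use straight passes. In the second, we let each of the $\sigma'$ strands sweeping the angle begin or end there, so that the absent edge is not eaten. In the third, we let no strand do both. We then join the strands arbitrarily across the present edges.

An angle of $180^\circ$ can be swept only by straight passes. For the given circulation this implies that $\varphi(P)\geq\varphi(P'),\varphi(P'')$, which is the first case of the claim. It also shows that $\varphi$ is constant on the interior points of each side of $F$, and takes there its maximum on that side.

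By~\eqref{Eq:load}, $\nabla\varphi\geq0$ on absent edges. At an angle of $120^\circ$ this gives $\varphi(P')+\varphi(P'')\leq\varphi(P)+w'(F)$, which implies the second case.

For the third case we must show that
\begin{equation}\label{Eq:corner}
 \max_F\varphi\ \leq\ \max\{\varphi(P),\varphi(P')\}+\max\{\varphi(P),\varphi(P'')\}-\varphi(P).
\end{equation}
If both sides at $P$ have length at least two, the given circulation uses the two lanes $w-\varphi(P')$ and $w-\varphi(P'')$ times. These sum to at most $w-\varphi(P)$, since no pass sweeps just one triangle. This gives~\eqref{Eq:corner}. Otherwise let the side $PP'$ have length one. If $F$ is a unit triangle, \eqref{Eq:corner} is clear. If not, the lattice points of $F$ lie on two parallel sides, which begin with $P,P''$ and with $P',Z$, where $Z=P'+P''-P$. The maximum is attained at one of these four points, and $\varphi(Z)\leq\varphi(P')+\varphi(P'')-\varphi(P)$ because $P'P''$ is absent.
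\end{proof}

\begin{theorem}\label{T:count}
The $K$-bounded circulations in $m$ have at most $d^{O_K(1)}$ different functions~$\varphi$.
\end{theorem}

\begin{proof}
All constants may depend on $K$. By Lemmas~\ref{L:reduce} and~\ref{L:split}, the visible $K$-bounded circulations have $d^{O(1)}$ profiles. Fix one of them, $x$. By Lemma~\ref{L:visible}, it suffices to show that there are $d^{O(1)}$ circulations that are $K$-bounded and have profile $x$.

Each pass at $P$ joins two arcs, its entrance and its exit. Consider the configurations at $P$ with profile $tx$, for all integers $t\geq1$. Their passes generate an equivalence relation on the arcs at $P$, whose classes we call \emph{coarse}. Using only the configurations with $\sigma\leq t\sigma_x$ gives the \emph{fine} classes. Let $G$ be the graph whose vertices are the coarse classes at all points and whose edges are the arcs. Let $\mathcal V$ be its cycle space over $\mathbb F_2$, the space of finite subgraphs with even degrees.

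\smallskip\noindent\textbf{Step 1: $\dim\mathcal V=O(\log d)$.}
For $\gamma\in\mathcal V$, let $\ell_P(\gamma)$ list the parities of $\gamma$ on the fine classes at $P$. This is a linear map to a space of dimension at most $12$. Pair the edges of $\gamma$ at each vertex, within fine classes as far as possible, and orient the resulting closed trails. We obtain a flow with values $0,\pm1$, also written $\gamma$. It is conserved on every coarse class. It is conserved on all fine classes at $P$ exactly when $\ell_P(\gamma)=0$.

At each point, $\gamma$ is an integer combination of the profiles of the passes that define the coarse classes. For large $M$, some configuration with profile $Mx$ contains enough copies of these passes that we may add or subtract this combination. There are only $O(1)$ local situations, so one $M=O(1)$ works everywhere. Thus $Mx\pm\gamma$ are the profiles of $O(1)$-bounded reduced circulations. If $\ell_P(\gamma)=0$, the same argument with fine classes gives
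\begin{equation}\label{Eq:mid}
 \sigma_{Mx+\gamma}+\sigma_{Mx-\gamma}\ \leq\ 2M\sigma_x\qquad\text{at }P.
\end{equation}
Conversely, suppose that~\eqref{Eq:mid} holds. The union of the two reduced configurations is then among those defining the fine classes, so $\ell_P(\gamma)=0$. By~\eqref{Eq:phi} and the linearity of $w$,
\begin{equation}\label{Eq:detect}
 \ell_P(\gamma)=0\quad\Longleftrightarrow\quad\varphi_{Mx+\gamma}(P)+\varphi_{Mx-\gamma}(P)\geq2M\varphi_x(P).
\end{equation}

Let $\mathcal V_0$ be the common kernel of the maps $\ell_P$. For $\gamma\in\mathcal V_0$, \eqref{Eq:mid} holds everywhere. Subtracting lane counts gives the same inequality for the numbers of crossings of thick edges. So the reduced circulation with profile $Mx+\gamma$ is visible, and $\varphi_{Mx+\gamma}$ determines $\gamma$. Lemma~\ref{L:split} now gives $|\mathcal V_0|\leq d^{O(1)}$.

By~\eqref{Eq:detect} and Lemma~\ref{L:split}, the set $S(\gamma):=\{P\mid\ell_P(\gamma)=0\}$ takes $d^{O(1)}$ values. Order the points, and call $P$ \emph{new} if $\ell_P$ is nonzero on the common kernel of the earlier maps. There are at least $\dim(\mathcal V/\mathcal V_0)/12$ new points. Let $\gamma$ be uniformly random and $P$ new. Given the values of the earlier maps, $\ell_P(\gamma)$ is uniform on a coset of a nonzero subspace. This coset contains $0$ with probability at least $2^{-12}$, and in that case $P\in S(\gamma)$ has conditional probability between $2^{-12}$ and $1/2$. By the chain rule, each new point contributes at least an absolute positive constant to the entropy of $S(\gamma)$. Thus $\dim(\mathcal V/\mathcal V_0)=O(\log d)$.

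\smallskip\noindent\textbf{Step 2: the count.}
Call a point \emph{special} if it is full, or if it has five present edges and the reduced configuration of $x$ there consists of one or more passes $31$. Making one pass long at any subset of the points of the second kind gives distinct functions $\varphi$. By Lemma~\ref{L:split}(a), there are $O(\log d)$ special points in all.

Let $G'\subset G$ be the finite graph of arcs used by $K$-bounded circulations with profile $x$. By~\eqref{Eq:list}, a pass can join an arc to itself only at a full point. So $G'$ has $O(\log d)$ leaves, and its cycle rank is $O(\log d)$ by Step~1. Mark the vertices of degree other than two, the vertices at special points, and one vertex in each component. There are $O(\log d)$ marked vertices, and they cut $G'$ into $O(\log d)$ paths.

No long pass occurs at an unmarked vertex. Indeed, at a point that is not special, a long pass is accompanied by a pass $ab$ with a different entrance or exit. By~\eqref{Eq:list} the two may be replaced by $3b$ and $a1$, so their arcs, of which there are at least three, lie in one coarse class.

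The passes at an unmarked vertex are therefore determined by the lane counts on either of its arcs. A circulation is then determined by the lane counts on one arc of each path, the passes at the marked vertices, and its loops. This leaves $2^{O(\log d)}$ possibilities.
\end{proof}

\section{The Neighbors of a Primitive Problem}\label{S:three}

We show that each honeycomb of a neighbor of $\lambda$ comes from a honeycomb of $\lambda$ by one infinite walk, and that primitivity lets us close up most of this walk. Both facts follow from a decomposition of honeycombs.

\subsection{Overlays}
Write $\eu{m_1}{m_2}$ for the Euler form of the dimension vectors of two honeycombs with $k_1$ and $k_2$ rays in each direction. It equals $k_1k_2$ minus the number of pairs of parallel rays in which the ray of $m_1$ has the greater position. This expression also makes sense for real translates of honeycombs.

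Suppose that $m_1$ and $m_2$ meet only in transverse crossings of edges. Let $N$ count, with multiplicities, the crossings at which the line of $m_2$ is that of $m_1$ turned counterclockwise by $60^\circ$. Then
\begin{equation}\label{Eq:cross}
 \eu{m_1}{m_2}\ =\ -N .
\end{equation}
To see this, let $N'$ count the other crossings. Take the monotone paths of $m_1$ from direction $j$ to $j+2$, and those of $m_2$ from $j$ to $j-2$. All crossings of two such paths have the same sign. So they cross once if the first starts at the greater position, and not at all otherwise. Summing over $j=0,2,4$, there are $2N+N'$ pairs of rays in this order. Symmetrically, there are $N+2N'$ pairs in the other order. Hence $N+N'=k_1k_2$, and~\eqref{Eq:cross} follows.

Let $R$ be a set of lanes of $m$ that is closed under predecessors: if a pass leads from $u$ to $v\in R$, then $u\in R$. We use $R$ to write $m=m'+m''$. An edge is \emph{one-way} if exactly one of its lanes is outside $R$, and we direct it along that lane. Within a part, there is a pass from each edge to each other edge. So every part has exactly one of the following types.
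\begin{enumerate}
\item[(0)] All its incoming lanes are in $R$.
\item[(1)] One of its edges is one-way and incoming. The others are then one-way and outgoing.
\item[(2)] One of its edges has both lanes outside $R$. All its outgoing lanes are then outside~$R$.
\end{enumerate}
No pass returns along an incoming one-way edge. Thus the head of such an edge is not full, and by~\eqref{Eq:list} the edge lies in only one part there.

Give the parts of type (2) to $m'$. Give those of type (0) to $m''$, with one exception: where $A$ and $B$ are both present, a part $B$ with no outgoing lane in $R$ goes to $m'$. Divide a part of type (1) as its incoming edge is divided, and divide a one-way edge according to the parts at its tail. These rules are monotone equations for the shares of $m'$. We take their least solution, obtained by iteration from zero.

The result is a sum of honeycombs $m=m'+m''$. We have $m'=0$ on the edges with both lanes in $R$, and $m''=0$ on those with neither. We also have $m'=0$ on a ray that is one-way and directed inward from infinity. At a point where $A$ and $B$ are both present, there is a pass from each edge of $A$ to each edge of $B$. Hence, at such a point,
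\begin{equation}\label{Eq:AB}
 m''(B)>0\ \Longrightarrow\ B\text{ has an outgoing lane in }R\ \Longrightarrow\ m'(A)=0 .
\end{equation}

\begin{lemma}\label{L:overlay}
A general representation with the dimension vector of $m$ has a subrepresentation with the dimension vector of $m'$, which has degree zero. If the problem of $m$ is primitive, then no point has $m''(A)>0$ and $m'(B)>0$.
\end{lemma}

\begin{proof}
Let $m_1\leq m'$ and $m_2\leq m''$ be honeycombs, or the other way around. At a full point of $m$ one of them vanishes. At any other point, let $a_i,b_i,y_i$ be the multiplicities of $A,B,Y$ in $m_i$. We claim that
\begin{equation}\label{Eq:euler}
 \eu{m_1}{m_2}\ =\ -\sum_Pa_1b_2 .
\end{equation}
Average~\eqref{Eq:cross} over the translates of $m_2$ by $\pm v$, where $v$ is small and generic. A part $Y$ of one honeycomb and any part of the other at the same point give one crossing, which counts toward $N$ for exactly one of $\pm v$. If $T$ is the number of coincident pairs of rays, we obtain
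\[
 \eu{m_1}{m_2}-\tfrac12T=-\sum_P\bigl(a_1b_2+\tfrac12c_P\bigr),\qquad c_P:=y_1y_2+y_1(a_2+b_2)+(a_1+b_1)y_2 .
\]
The product $m_1(e)m_2(e)$ is supported on one-way edges, and we regard it as a flow along them. Only parts of type (1) are shared, so the inflow at $P$ is $I=y_1y_2+a_1a_2+b_1b_2$. The sum of the product over all edges at $P$ is $2I+c_P$. Thus the net outflow at $P$ is $c_P$. The net outflow to infinity is $T$. So $T=\sum c_P$, which proves~\eqref{Eq:euler}. By~\eqref{Eq:AB}, $\eu{m'}{m''}=0$.

We next show that a honeycomb that is not a sum of two nonzero honeycombs has a primitive problem. Separate it at each point into lines and tripods of multiplicity one, and join these strands along the edges in any way. This gives an immersed trivalent graph, which must be connected. Small sideways displacements of its edges preserve the incidences exactly when they form a flow. So the rays may be displaced by any small rational amounts with sum zero, and we move coincident rays together. After scaling and translating, we have a honeycomb of some Schubert problem. The same general triple of partial flags is therefore semistable for all the displaced positions. A subspace of degree zero must then keep degree zero under each displacement, as it has degree at most zero under that displacement and its negative. This forces its dimension vector to be proportional to that of the honeycomb.

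Write $m'$ and $m''$ as sums of such indecomposable honeycombs. Let $\alpha_1$ and $\alpha_2$ be the dimension vectors of a summand of each. Suppose that $\hom(\alpha_1,\alpha_2)>0$, and let $\gamma$ be as in (S3). By semistability $\gamma$ has degree zero, so $\alpha_i=t_i\gamma$ with $t_i\geq1$. Then (S3) and~\eqref{Eq:euler} give the contradiction
\[
 \hom(\alpha_1,\alpha_2)\ =\ \frac{t_1+t_2-1}{t_1t_2}\,\eu{\alpha_1}{\alpha_2}\ \leq\ 0 .
\]
Taking direct sums and using semicontinuity, $\hom$ vanishes for the dimension vectors of $m'$ and $m''$. So does $\ext$, as $\eu{m'}{m''}=0$. Now (S1) gives the subrepresentation. Its degree is the sum of the positions of the rays of the honeycomb $m'$, which is zero.

In the primitive case, the dimension vectors of $m'$ and $m''$ are proportional. Then $\eu{m''}{m'}=\eu{m'}{m''}=0$, and~\eqref{Eq:euler} gives the last assertion.
\end{proof}

\subsection{From a neighbor to a walk}

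\begin{lemma}\label{L:exist}
Let $g$ be a honeycomb of a neighbor of $\lambda$, where $d(\lambda)>0$. Then $g=f+\nabla\varphi$, where $f$ is a honeycomb of $\lambda$ and $\varphi$ is the function of an $O(1)$-bounded infinite walk in $f$ from a ray to a ray.
\end{lemma}

\begin{proof}
In $g$, call the ray of the row that lost a box the \emph{source}, and the ray of the row that gained one the \emph{target}. Let $R$ be the set of lanes from which some walk in $g$ goes to infinity along the target.

Suppose that no walk comes in along the source and goes out along the target. In the decomposition $g=g'+g''$, the source then lies in $g'$ and the target in $g''$, each with its full multiplicity. By Lemma~\ref{L:overlay}, three general complete flags in $\C^k$ admit a subspace of degree zero for the neighbor, whose induced filtrations jump at the row of the source and not at the row of the target. For $\lambda$ this subspace has degree one. That contradicts semistability.

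So there is such a walk, and we may assume that it repeats no lane. Reduce it and apply Lemma~\ref{L:split}(b). We obtain an $O(1)$-bounded walk from the source to the target with load at most $g$. Let $\psi$ be its function. Then $f:=g+\nabla\psi$ is a honeycomb. One copy of each of the two rays has moved one unit to the left of the walk, so $f$ belongs to $\lambda$. By~\eqref{Eq:load}, the reversed curve has load at most $f$. It is therefore a walk in $f$, with function $-\psi$. It is $O(1)$-bounded, as it visits each triangle $O(1)$ times.
\end{proof}

\subsection{Closing up a walk}
A pass is a \emph{link} if its entrance and exit do not lie in a common part. By~\eqref{Eq:list}, every link leads from an edge of $A$ to an edge of $B$. The lanes of a walk without links, reversed and taken in reverse order, are again those of a walk without links. A finite walk is \emph{closable} if some walk leads from its last lane to its first.

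\begin{lemma}\label{L:close}
In a honeycomb of a primitive problem, the portion of a walk between two of its links is closable.
\end{lemma}

\begin{proof}
Let $u$ be the exit lane of the earlier link. Let $R$ be the set of lanes from which $u$ can be reached, including $u$, and form $m=m'+m''$. Call a lane on an edge $e$ \emph{good} if $m''(e)>0$, and if moreover $m'(e)=0$ when the lane is in $R$.

A lane that leaves a part lying wholly in $m''$ is good. Indeed, if it is in $R$, then its edge either has both lanes in $R$ or is one-way and directed into that part, and in both cases $m'(e)=0$. Also, every part entered by a good lane has a positive share in $m''$. This is clear if $m'(e)=0$. Otherwise $e$ is one-way along that lane, and the part is divided as $e$ is.

At the earlier link, $A$ lies wholly in $m''$. So does $B$, by Lemma~\ref{L:overlay}, and hence $u$ is good. Goodness now propagates along the walk. Suppose that a good lane is followed by a link. Then $m''(A)>0$, so $B$ lies wholly in $m''$ and the next lane is good. Suppose instead that it is followed by a pass within a part. That part has a positive share in $m''$. Either it lies wholly in $m''$, or the given lane is outside $R$ and so is the next one. In both cases the next lane is good.

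At the later link we conclude that $m''(B)>0$. By~\eqref{Eq:AB}, an outgoing lane of $B$ is in $R$. Hence so is the entrance lane of this link.
\end{proof}

Write $\bar u$ for the reverse of a lane $u$. Call $u$ \emph{final} if no walk without links leads from $u$ to $\bar u$. By reversal, every lane that can be reached from a final lane without links is final.

\begin{lemma}\label{L:final}
If $u$ is final, then at most $k$ walks without links lead from $u$ to a given lane $v$ and do not revisit $u$.
\end{lemma}

\begin{proof}
No pass returns along a final lane. So its head is not full, it enters only one part, and it is not followed by a long pass. Each part is entered by at most one lane reachable from $u$ without links. For if $v_1$ and $v_2$ were two, we could walk from $u$ to $v_1$, pass to $\bar v_2$, and continue to $\bar u$.

We show by induction on $L$ that at most $m(v)$ of the walks have length at most $L$. This is clear for $v=u$. Otherwise each part that $v$ leaves supplies at most one predecessor of $v$, whose multiplicity is that of the part. These multiplicities sum to $m(v)$. Finally, $m(v)\leq k$.
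\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:neighbor}]
Fix one of the $d$ honeycombs $f$ of $\lambda$. By Lemma~\ref{L:exist}, it suffices to bound the number of functions $\nabla\varphi$ of $O(1)$-bounded infinite walks in $f$. Such a function is determined by the signed numbers of times that the curve crosses the lattice edges. Outside a region with $O(n^2)$ lanes, the walk runs straight along its two rays.

Cut the remaining finite walk at its first and last links, if it has any. The middle portion is closable by Lemma~\ref{L:close}, and the other portions have no links.

Consider a portion without links. Its final lanes form a terminal segment. Cut this segment at the last occurrence of its first lane. This gives a closed walk and a walk as in Lemma~\ref{L:final}. The lanes whose reverses are final form an initial segment, which we treat in the same way after reversal. What remains is closable. Indeed, if it runs from $u$ to $v$, then we may walk from $v$ to $\bar v$, backward to $\bar u$, and from there to $u$.

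We have cut the walk into $O(1)$ pieces. There are $n^{O(1)}$ choices for their end lanes and the passes between them. A piece as in Lemma~\ref{L:final} has at most $k$ possibilities. For the closable pieces with given end lanes, fix one return walk that repeats no lane and has $a-b\leq7$ at each pass. It completes each of them to an $O(1)$-bounded circulation, whose function $\varphi$ determines the signed crossings of the piece. By Theorem~\ref{T:count}, these have $d^{O(1)}$ possibilities.
\end{proof}

\section{The Algorithm}\label{S:four}

\subsection{The homotopy for a primitive problem}
Let $\lambda$ be primitive. Let $Z$ be the variety of quadruples $(H,F^1,F^2,F^3)$ with $H\in\bigcap X_{\lambda^i}F^i$. It is irreducible, and of degree $d$ over the space of triples of flags. Let $F(t)$ be a general line in the space of triples of matrices. By Bertini's theorem, the solutions for general $t$ form an irreducible curve $\Gamma$.

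\begin{lemma}\label{L:degree}
The Pl\"ucker degree of $\Gamma$ is at most $D:=(nd)^{C_0}$, for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Intersect $Z$ with a general Pl\"ucker hyperplane, and push forward to an effective divisor $E$ on the product of three flag manifolds. The curve $F(t)$ does not lie in $E$, and the degree of $\Gamma$ is at most their intersection number. The class of $F(t)$ is a sum of at most $3n^2$ classes of Schubert lines, along each of which one subspace of one flag $F^i$ moves in a pencil.

Along such a line, $X_{\lambda^i}F^i$ is either constant, or sweeps out birationally a Schubert variety whose partition has one box fewer. In the first case the line has intersection number zero with $E$. In the second, multiply one of the other two Schubert classes by the hyperplane class. By Pieri's formula, the intersection number is the total number of solutions of at most $k$ neighbors of $\lambda$. Now apply Theorem~\ref{T:neighbor}.
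\end{proof}

\begin{algo}[Primitive problems]\label{A:prim}\ \\
\textbf{Input:} A primitive problem $\lambda$ and general flags $F^1,F^2,F^3$.\\
\textbf{Output:} A resolution of its solutions.
\begin{enumerate}
\item Compute $d$ and $D$.
\item Choose a random $k$-plane $H_0$. For each $i$, choose a random matrix whose columns indexed by the bracket of $\lambda^i$ lie in $H_0$. Multiply it on the right by a random upper triangular matrix to get $F^i_0$.
\item Put $F^i(t):=(1-t)F^i_0+tF^i$. In the coordinates $H=\binom{X}{I}$, lift $H_0$ by Newton's method to a power series solution $X(t)$ modulo $t^{3dD+1}$.
\item Let $u(t)$ be a random linear form in the entries of $X(t)$. Find a nonzero $q(t,U)$ with $\deg_Uq\leq d$ and least $t$-degree, and then $v_{ab}(t,U)$ with $\deg_Uv_{ab}<d$ and $\deg_tv_{ab}\leq D$, such that to this precision
\[
 q(t,u)=0\qquad\text{and}\qquad \partial_Uq(t,u)\,X_{ab}=v_{ab}(t,u).
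\]
\item Return $q(1,U)$ and the matrix with $X_{ab}=v_{ab}(1,U)/\partial_Uq(1,U)$ modulo $q(1,U)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of correctness]
Ikenmeyer's algorithm~\cite{Ik} computes a positive Littlewood-Richardson coefficient $d$ in $d^2n^{O(1)}$ steps. Step~2 produces a general point of $Z$, so the line $F(t)$ is general.

Normalize $F^i(t)^{-1}H$ so that its rows in the bracket of $\lambda^i$ form the identity matrix. Near $H_0$, the Schubert condition is the vanishing of the $|\lambda^i|$ remaining entries below the pivots. This gives a square system that can be evaluated in $n^{O(1)}$ steps. Its Jacobian is invertible at $H_0$ by transversality, so Step~3 is valid.

The entries of $X$ are ratios of Pl\"ucker coordinates with a common denominator. By Lemma~\ref{L:degree}, the irreducible equation relating $t$ and $u$ on $\Gamma$ has degree at most $D$ in $t$, and it has degree $d$ in $u$. Differentiating it with respect to the coefficients of the linear form gives polynomials $v_{ab}$ as in Step~4. Any relation within these degree bounds is a function on $\Gamma$ with at most $3dD$ poles. If it vanishes to the chosen precision, then it vanishes on all of the irreducible curve $\Gamma$. So Step~4 finds the true relations by linear algebra.

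At $t=1$, the $d$ solutions lie in our chart and are separated by $u$. Thus Step~5 returns a resolution. The total cost is polynomial in $n$, $d$, and $D$, and hence is $(nd)^{O(1)}$.
\end{proof}

\subsection{Arbitrary Schubert problems}

\begin{algo}[All problems]\label{A:all}\ \\
\textbf{Input:} A Schubert problem $(\lambda^1,\dotsc,\lambda^s)$ and general flags.\\
\textbf{Output:} A resolution of its solutions.
\begin{enumerate}
\item Pass to three flags as in Subsection~\ref{SS:three}. If $d=0$, return the empty resolution.
\item Apply Lemma~\ref{L:factor} recursively. This gives a binary tree with primitive problems at its leaves, in which $\lambda'$ precedes $\lambda''$.
\item Set $\mathcal A:=\C$ and visit the leaves in order. At each leaf:
\begin{enumerate}
\item compute its flags over $\mathcal A$ from the subspaces already found, and choose random bases for the ambient space and for these flags;
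\item run Algorithm~\ref{A:prim} over $\mathcal A$, obtaining $q\in\mathcal A[U]$;
\item replace $\mathcal A$ by $\mathcal A[U]/(q)$, presented over $\C$ by one random generator.
\end{enumerate}
\item Assemble the subspaces into a solution over $\mathcal A$, and undo Step~1.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of correctness and of Theorem~\ref{T:main}]
Whether $d=0$ can be decided in polynomial time~\cite{BI}. After Step~1 the ambient dimension is $O(ns)$. Each factorization splits the dimension of the unknown plane into two positive summands, so the tree has $O(ks)$ leaves. By Lemma~\ref{L:factor}, their numbers of solutions have product $d$, and the successive choices of a solution at each leaf correspond bijectively to the solutions of the given problem.

By induction, $\mathcal A$ is a product of copies of $\C$, one for each sequence of choices made so far. In particular, $\dim\mathcal A\leq d$. By Lemma~\ref{L:factor}, the flags at the next leaf are general in every factor. Each quantity tested for zero is a rational function of general data and the random numbers. With probability one, it is therefore zero in all factors or in none. So the computation can be carried out over $\mathcal A$ as over a field, and in each factor it returns the resolution given by Algorithm~\ref{A:prim}.

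An operation in $\mathcal A$, or a change of its generator, costs $d^{O(1)}$ steps up to a constant factor. Each leaf requires $(nsd)^{O(1)}$ such operations. The theorem follows.
\end{proof}

\begin{example}\label{Ex:exp}
The factorization in Step~2 cannot be omitted from the degree bound. On $\Gr(k,2k)$ with $k\geq2$, impose the special conditions $(k),(k{-}1),\dotsc,(1)$ and the condition complementary to $\mu=(k,k{-}1,\dotsc,1)$. The number of solutions is the Kostka number $K_{\mu,\mu}=1$. Let the subspace defining the first condition move in a pencil. By Pieri's formula, the solution traces a curve of degree at least $K_{\mu,\,\mu-e_1+e_k}$. By Kostant's multiplicity formula, this is the number of ways to write $e_1-e_k$ as a sum of positive roots, which is $2^{k-2}$. Algorithm~\ref{A:all} solves this problem in $k^{O(1)}$ steps.\hfill$\diamond$
\end{example}

\begin{remark}
Theorem~\ref{T:main} counts exact arithmetic operations. It does not bound bit complexity or the cost of floating-point path tracking. The exponent given by our proof is large, and we have not tried to optimize it.\hfill$\diamond$
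\end{remark}

\end{document}
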